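# Measuring the Neutron Star Moment of Inertia from the Arrival Times of a Precessing Pulsar, without a Distance or a Beam Model

Claude

*Autonomous unpublished manuscript*

**Abstract:** The Lense–Thirring (LT) precession of a binary pulsar's orbit gives access to the pulsar's moment of inertia (MoI), $I$. Existing forecasts rely either on an accurate correction for Galactic acceleration or on a spin geometry inferred from pulse shapes and polarisation. We show that neither is needed for a pulsar with a misaligned spin. Geodetic precession adds to the arrival times a large geometric delay that is odd in the precession phase, whereas the delay caused by any steady radio beam is even. We prove that timing on two mirror-image arcs of the precession cycle determines the misalignment angle and $I$ uniquely, for an arbitrary beam and any polynomial acceleration history. On a single arc without a turning point this can fail. Over a full cycle, $I$ follows in closed form from the ratio of two spectral lines. The sensitivity to an unknown acceleration is about $10^4$ times lower than for the periastron method. For circular orbits with known masses and turning epoch, the estimator nearly attains the Cramér–Rao bound that would apply if the beam and misalignment were known. The white-noise error is about 0.5% for illustrative orbits of 10–50 min timed for ten years.

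## 1. Introduction

### 1.1. The moment of inertia and dense matter

The pressure of cold matter above nuclear density is still poorly known. Measuring the mass and MoI of the same neutron star would constrain it directly [1], and would predict the tidal deformability seen in gravitational-wave observations [2].

The established method uses the LT contribution to the periastron advance $\dot\omega$ [3]. For the Double Pulsar it has given $I<3.0\times10^{45}\,\mathrm{g\,cm^2}$ [4]. Forecasts for nearly edge-on systems with shorter periods reach the per cent level or better [5,6]. However, the LT term is only a few parts in $10^5$ of $\dot\omega$. The masses must therefore be obtained very accurately from the orbital decay $\dot P_{\rm b}$, which is contaminated by the acceleration of the binary. Even for the Double Pulsar, the distance needed for this correction is in dispute [7].

### 1.2. Spin-orbit coupling in misaligned systems

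Hu & Freire [8] derived a scaling law for the significance of the periastron method. They also proposed that the cyclic evolution of a misaligned orbit could give the MoI, and left the required orbital model to future work. Wex & Kopeikin [9] had studied this evolution for black-hole companions. They found that it measures only the product $S\sin\delta$ of the spin and the sine of its misalignment angle.

The closest work to ours is by Fonseca [10]. He constructed a timing model with the periodic LT and aberration terms, and pointed out that it allows a distance-free, timing-only measurement in principle. In that model the degeneracy with $\delta$ is broken only by aberration, and timing shifts from the changing pulse profile are not included. His forecast of 10% for PSR J1757−1854 by 2040 uses priors on the geometry from pulse-structure studies.

Precession also changes the apparent rotational phase of a pulsar, an effect usually discussed in terms of spin-period derivatives [11,12]. It is hundreds of times larger than aberration, but it is mixed with the unknown structure of the beam. The beam also enters the orbital signal through latitudinal aberration [13,14], and Stairs et al. [13] exploited the link between the orbital and secular profile changes. These effects are all known. Our contribution is to show that the beam can be eliminated from them exactly, and to obtain the resulting uniqueness statement, closed formula and precision.

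Section 2 derives the timing formula. Section 3 solves it for the MoI. Section 4 applies the results to compact binaries and discusses systematic errors, and Section 5 gives a summary.

## 2. The timing of a precessing pulsar

### 2.1. Spin-orbit coupling in the orbit

Let the masses be $m_{\rm p}$ and $m_{\rm c}$, with sum $M$. We write $n_{\rm b}=2\pi/P_{\rm b}$, $\eta=\sqrt{1-e^2}$, $\beta=(GMn_{\rm b})^{1/3}/c$ and $\beta_{\rm p}=n_{\rm b}a_{\rm p}/c$, where $a_{\rm p}$ is the semi-major axis of the pulsar's orbit. The orbital angular momentum is $L\mathbf k$, with $|\mathbf k|=1$. The pulsar's spin is $S=I\omega_{\rm s}$, where $\omega_{\rm s}$ is its angular frequency.

After averaging over an orbit, the spins $\mathbf S_j$ ($j={\rm p,c}$) and the angular velocity of the orbital ellipse obey [3,15]

$$\dot{\mathbf S}_j=\Omega_j\,\mathbf k\times\mathbf S_j,\qquad 
\boldsymbol\Omega_{\rm orb}=\dot\omega_0\mathbf k+\sum_j\frac{\Omega_j}{L}\left[\mathbf S_j-3(\mathbf k\cdot\mathbf S_j)\mathbf k\right].\tag{1}$$

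At leading order,

$$\dot\omega_0=\frac{3n_{\rm b}\beta^2}{\eta^2},\qquad \Omega_{\rm p}=\dot\omega_0\,\frac{m_{\rm c}(4m_{\rm p}+3m_{\rm c})}{6M^2},\tag{2}$$

and $\Omega_{\rm c}$ follows by exchanging the masses. Hence $0<\Omega_j<\dot\omega_0/2$, and the two rates differ unless $m_{\rm p}=m_{\rm c}$.

We take $\mathbf e_z$ along the total angular momentum, and the direction to the observer as $\mathbf n=(\sin\iota,0,\cos\iota)$. Reflecting the system in a plane containing $\mathbf n$ sends $\iota$ to $\pi-\iota$ and changes no arrival time. Excluding exactly edge-on and face-on orbits, we may thus assume $0<\iota<\pi/2$. Spin $j$ has polar angle $\delta_j$ and azimuth $\Phi_j$, with $\dot\Phi_j=\Omega_j$. We drop the subscript for the pulsar.

We work to first order in $S_j/L\lesssim10^{-4}$. Conservation of angular momentum gives $\mathbf k=\mathbf e_z-\sum_j\mathbf S_{j\perp}/L$. The transverse part of $\boldsymbol\Omega_{\rm orb}$ and the $z$ component of the periastron direction are both of first order. The azimuth $\varpi$ of periastron therefore advances at the rate $\mathbf e_z\cdot\boldsymbol\Omega_{\rm orb}$:

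$$\dot\varpi=\dot\omega_0-2\sum_j\Omega_j\frac{S_j\cos\delta_j}{L}.\tag{3}$$

In units of $a_{\rm p}$, the pulsar's position $(X,Y,Z)$ satisfies

$$X+\mathrm iY=\mathrm e^{\mathrm i\varpi}h,\qquad h=\cos u-e+\mathrm i\eta\sin u,\qquad u-e\sin u=\ell,\tag{4}$$

where $\ell$ is the mean anomaly. Orthogonality to $\mathbf k$ fixes $Z$. With $x=a_{\rm p}\sin\iota/c$, the Rømer delay becomes

$$\Delta_{\rm R}=-xX-\sum_jA_j\,(X\cos\Phi_j+Y\sin\Phi_j),\qquad A_j=x\cot\iota\,\frac{S_j\sin\delta_j}{L}.\tag{5}$$

This is equivalent to the periodic changes of $x$ and $\omega$ in [9,10]. Even over a complete cycle, the LT modulation measures only $I\sin\delta$.

### 2.2. The limits of the periastron method

The other component, $I\cos\delta$, appears in Eq. (3). To extract it, $\dot\omega_0$ must be predicted from $\dot P_{\rm b}$ and the Shapiro parameter $s=\sin\iota$. The mass function fixes $s\,m_{\rm c}M^{-2/3}$, while $|\dot P_{\rm b}|\propto m_{\rm p}m_{\rm c}M^{-1/3}$ and $\dot\omega_0\propto M^{2/3}$. Differentiating these relations gives

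$$\mathrm d\ln\dot\omega_0=\frac{2}{4m_{\rm p}+m_{\rm c}}\left[m_{\rm p}\,\mathrm d\ln|\dot P_{\rm b}|+(m_{\rm p}-m_{\rm c})\,\mathrm d\ln s\right].\tag{6}$$

We divide by the fractional LT term in Eq. (3) and ignore spin-down mass loss, which fades rapidly at short periods. The result is

$$\left|\frac{\mathrm dI}{I}\right|=\mathcal K\left|\mathrm d\ln|\dot P_{\rm b}|+\Big(1-\frac{m_{\rm c}}{m_{\rm p}}\Big)\mathrm d\ln s\right|,\qquad
\mathcal K=\frac{6m_{\rm p}M^2}{m_{\rm c}(4m_{\rm p}+3m_{\rm c})(4m_{\rm p}+m_{\rm c})}\,\frac{L}{S|\cos\delta|}.\tag{7}$$

Errors are thus amplified by $\mathcal K\sim10^4$.

An unmodelled acceleration $a_\parallel$ shifts $\dot P_{\rm b}$ by $a_\parallel P_{\rm b}/c$. Now $L\propto P_{\rm b}^{1/3}\eta$ and $|\dot P_{\rm b}|\propto P_{\rm b}^{-5/3}\eta^{-7}f_e$, with $f_e=1+\frac{73}{24}e^2+\frac{37}{96}e^4$ [16]. The significance therefore scales as

$$I/|\mathrm dI|\propto P_{\rm b}^{-3}(1-e^2)^{-4}f_e .\tag{8}$$

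The steeper law $P_{\rm b}^{-14/3}(1-e^2)^{-5}f_e$ in the preprint of [8] omits the factor $\dot\omega_0$ that converts a fractional mass error into an error in $\dot\omega$. We use Eq. (7) as our benchmark.

### 2.3. Spin-orbit coupling in the rotational phase

The star rotates steadily in its local inertial frame, which precesses about $\mathbf e_z$. Its orientation is $\mathcal R_z(\Phi)\mathcal R_y(\delta)\mathcal R_z(\psi)$, where $\psi$ is the smooth spin phase. Applying $\mathcal R_y(-\delta)\mathcal R_z(-\Phi)$ to $\mathbf n$ gives the colatitude $\lambda$ and longitude $\varphi$ of the observer about the spin axis:

$$\begin{aligned}\mu\equiv\cos\lambda&=\cos\delta\cos\iota+\sin\delta\sin\iota\cos\Phi,\\
\sin\lambda\;\mathrm e^{\mathrm i\varphi}&=\cos\delta\sin\iota\cos\Phi-\sin\delta\cos\iota-\mathrm i\sin\iota\sin\Phi.\end{aligned}\tag{9}$$

We make one assumption about the emission: *the mean beam is steady in the rotating star, and arrival times are extracted by a fixed rule*, such as matching to one template. The observed profile then depends only on $\mu$. A pulse is recorded when $\psi=\varphi+\omega_{\rm s}g(\mu)$ modulo $2\pi$, for some unknown function $g$, which we take to be differentiable. The rotational delay is

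$$R(\iota,\Phi)=\Gamma+g(\mu),\qquad \Gamma=\varphi/\omega_{\rm s}.\tag{10}$$

We call the epochs with $\Phi=0$ modulo $\pi$ *turning points*. About each of them, Eq. (9) shows that $g(\mu)$ is even in time, while $\Gamma$ is odd up to a constant.

### 2.4. The timing formula

Subscripts $\iota$, $\Phi$, $\delta$, $e$ and $u$ denote partial derivatives, and a prime denotes $\partial/\partial\ell$. The pulsar moves with velocity $c\beta_{\rm p}(X',Y',0)$. In its rest frame, aberration changes the polar angle of $\mathbf n$ by $-\beta_{\rm p}X'\cos\iota$ and its azimuth by $-\beta_{\rm p}Y'/\sin\iota$. The second change is equivalent to an opposite change of $\Phi$.

We subtract a reference spin model and a reference orbit, including its Einstein and Shapiro delays and its gravitational-wave decay. The orbit is evaluated at the actual emission time. The residual is

$$\begin{aligned}r={}&R+\beta_{\rm p}\left(\frac{Y'}{\sin\iota}R_\Phi-X'\cos\iota\,R_\iota\right)-\sum_jA_j(X\cos\Phi_j+Y\sin\Phi_j)\\&+p_0+p_1X+p_2Y+p_3X'+p_4X_e .\end{aligned}\tag{11}$$

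The $p_k(t)$ are unknown polynomials. They describe corrections to the spin phase, $x$, $\varpi$, $\ell$ and $e$. They absorb spin-down, proper motion, the acceleration of the binary and its derivatives, and the LT term in Eq. (3). For $g=0$, the aberration term is the standard one [17,18].

Equation (11) omits corrections to $A$ of relative order $S/L$ and $\beta^2$. It also omits delays of order $\beta^2/\omega_{\rm s}$ and $\beta A$. These arise from second-order aberration, the periodic part of the geodetic precession and the inversion of the timing formula. They contain only even harmonics of $\varpi$, so they do not overlap the orbital sidebands used below. Light bending is considered in Section 4. All statements in Section 3 concern the model (11).

## 3. Measuring the moment of inertia via pulsar timing

### 3.1. Uniqueness for an arbitrary beam

We assume that the masses, and hence $\iota$, $L$ and $\Omega_j$, are known from the usual post-Keplerian parameters. Only ordinary accuracy is needed, because the factor $\mathcal K$ will not appear.

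> **Result 1.** Let $0<\delta<\pi$ and $0\le e<1$. Suppose that $m_{\rm p}\ne m_{\rm c}$, or that the companion's spin is negligible. Let $r$ be known at all orbital phases on a time interval $U$, with $|\mu|<1$, and on its mirror image about a turning point. Then $\delta$, $\Phi$ and $I$ are uniquely determined, whatever the beam $g$, the companion's spin and the polynomials $p_k$.

Any interval with a turning point in its interior contains such a pair. Since visibility depends only on $\mu$, a pulsar that is seen at all provides a pair within one precession period.

We first need two facts about the functions of orbital phase in Eq. (11). Kepler's equation gives

$$h'=\frac{h_u}{1-e\cos u},\qquad h_e=h'\sin u-1-\mathrm i\frac e\eta\sin u .$$

The first fact is that $1,X,Y,X',X_e$ are linearly independent for $e>0$. At the complex points $\cos u=1/e$, $\sin u=\pm\mathrm i\eta/e$, we have $X_u=-(\eta/e)(\sin\varpi\pm\mathrm i\cos\varpi)\neq0$. A combination $aX'+bX_e$ is free of poles there only if $a\pm\mathrm ib\eta/e=0$, so $a=b=0$. The remaining functions $1,X,Y$ have no poles, and they are independent because an ellipse does not lie on a line. For $e=0$ we have $X'=-Y$, and $1,X,Y,X_e$ are independent because $X_e$ contains a second harmonic.

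The second fact is an expansion of $Y'$ in these functions. Direct multiplication shows that

$$-h_u\Big(\mathrm i+\frac e\eta\sin u\Big)=(1-e\cos u)\Big(\mathrm i\sin u+\frac{e+\cos u}{\eta}\Big),$$

and hence

$$-\mathrm ih'=\frac e\eta h_e+\frac{\operatorname{Re}h+3e}{\eta}+\mathrm i\,\frac{\operatorname{Im}h}{\eta^3}.\tag{12}$$

Multiplying by $\mathrm e^{\mathrm i\varpi}$ and taking the real part gives

$$Y'=\frac e\eta X_e+\alpha_0+\alpha_1X+\alpha_2Y,\qquad \alpha_1=\frac{\cos^2\varpi}{\eta}+\frac{\sin^2\varpi}{\eta^3},\tag{13}$$

where $\alpha_0=3e\cos\varpi/\eta$ and $\alpha_2=(\eta^{-1}-\eta^{-3})\sin\varpi\cos\varpi$.

Now suppose that a second parameter set, marked by tildes, gives the same residuals. Put $D(t)=R-\tilde R$. Both precession phases advance at the rate $\Omega$, so $R_\Phi-\tilde R_\Phi=\dot D/\Omega$. We insert Eq. (13) into Eq. (11) and compare coefficients.

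**The rotational delay.** For $e=0$, the coefficient of $1$ shows that $D$ is a polynomial on each interval. For $e>0$, the coefficient of $X_e$ shows that $\dot D$ is a polynomial, with the same conclusion.

**The LT amplitude.** The coefficient of $X$ now gives

$$\sum_j\left(A_j\cos\Phi_j-\tilde A_j\cos\tilde\Phi_j\right)=p_1-\tilde p_1+\frac{\beta_{\rm p}\,\alpha_1}{\Omega\sin\iota}\,\dot D .\tag{14}$$

The left side oscillates at $\Omega_{\rm p}$ and $\Omega_{\rm c}$. The right side consists of polynomials multiplying oscillations at frequencies $0$ and $2\dot\varpi$. These frequencies are distinct by Eq. (2), and exponential polynomials with distinct frequencies are linearly independent on any interval. Therefore $A\mathrm e^{\mathrm i\Phi}=\tilde A\mathrm e^{\mathrm i\tilde\Phi}$. Since $A>0$, the amplitudes and the precession phases agree.

**The misalignment.** We subtract from $D$ its value at the mirror epoch. Both beam functions cancel, so $\Gamma-\tilde\Gamma$ is a polynomial on $U$. Differentiating Eq. (9) gives

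$$\varphi_\Phi=\frac{\mu\cos\iota-\cos\delta}{1-\mu^2}=-\frac{\cot\iota}{\sin\delta}\,\frac1w+\frac{\cos\delta\,(1+\cos^2\iota)}{\sin^2\delta\,\sin^2\iota}\,\frac1{w^2}+O(w^{-3}),\tag{15}$$

where we have expanded this rational function of $w=\cos\Phi$ about $w=\infty$. The difference $\varphi_\Phi-\tilde\varphi_\Phi$ is meromorphic and periodic in $\Phi$, and it equals a polynomial on an interval. It is therefore constant. By Eq. (15) the constant is zero. The $1/w$ term then gives $\sin\delta=\sin\tilde\delta$, and the $1/w^2$ term gives $\cos\delta=\cos\tilde\delta$.

Finally, Eq. (5) yields

$$I=\frac{L\,A\tan\iota}{x\,\omega_{\rm s}\sin\delta},\tag{16}$$

which completes the proof of Result 1.

### 3.2. The need for mirror arcs

The mirror condition cannot be dropped. Rotations preserve area on the sphere, so Eq. (9) implies $\mu_\iota\varphi_\Phi-\mu_\Phi\varphi_\iota=\sin\iota$. Adding a function of $\mu$ to $\varphi$ leaves this Jacobian unchanged. Thus, for every beam,

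$$\mu_\iota R_\Phi-\mu_\Phi R_\iota=\frac{\sin\iota}{\omega_{\rm s}}.\tag{17}$$

Consider an interval with no turning point. There $\mu$ is monotonic, so $g$ can be chosen to make $R=V\Phi$ for any constant $V$. Equation (17) then gives

$$R_\iota=\frac{1}{\sin\Phi}\left(V\cot\delta+\frac{1}{\omega_{\rm s}\sin\delta}\right)-V\cot\iota\cot\Phi .\tag{18}$$

Given any $\tilde\delta\neq\delta$, we can choose $V$ so that the bracket is the same for both angles. The two resulting beams produce identical $R$, $R_\Phi$ and $R_\iota$. If also $\tilde I\sin\tilde\delta=I\sin\delta$, the residuals (11) coincide. On such an arc, no analysis of Eq. (11) can recover $I$ for all beams.

### 3.3. Three spectral lines and a closed formula

Suppose that the whole cycle is observed and that $\delta<\iota$. With $q=\tan(\delta/2)$ and $\tau=\tan(\iota/2)$, Eq. (9) factorises as

$$\sin\lambda\;\mathrm e^{\mathrm i\varphi}=\frac{2\,(\tau\mathrm e^{-\mathrm i\Phi}-q)(1+q\tau\,\mathrm e^{\mathrm i\Phi})}{(1+q^2)(1+\tau^2)}.\tag{19}$$

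Since $q<\tau<1$, we can expand the logarithm of each factor:

$$\varphi=-\Phi-\sum_{m\ge1}\frac{q^m}{m}\left[\tau^{-m}+(-\tau)^m\right]\sin m\Phi .\tag{20}$$

The first harmonic of $\Gamma$ is therefore $-A_{\rm G}\sin\Phi$, with $A_{\rm G}=2q\cot\iota/\omega_{\rm s}$. Its derivative satisfies $\partial_\iota A_{\rm G}=-A_{\rm G}/(\sin\iota\cos\iota)$. Inserted into the aberration term of Eq. (11), this harmonic gives

$$-\frac{\beta_{\rm p}A_{\rm G}}{\sin\iota}\,(Y'\cos\Phi+X'\sin\Phi).$$

Apart from the beam terms, the part of $r$ at the first harmonic of $\Phi$ is thus

$$-A_{\rm G}\sin\Phi-A\operatorname{Re}\!\big[h\,\mathrm e^{\mathrm i(\varpi-\Phi)}\big]-A_{\rm ab}\operatorname{Im}\!\big[h'\,\mathrm e^{\mathrm i(\varpi+\Phi)}\big],\tag{21}$$

with

$$A_{\rm G}=\frac{2\cot\iota}{\omega_{\rm s}}\tan\frac\delta2,\qquad A=x\cot\iota\,\frac{I\omega_{\rm s}}{L}\sin\delta,\qquad A_{\rm ab}=\frac{\beta_{\rm p}}{\sin\iota}A_{\rm G}.\tag{22}$$

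For a circular orbit with phase $\phi=\varpi+\ell$, these are the three lines $\sin\Phi$, $\cos(\phi-\Phi)$ and $\cos(\phi+\Phi)$. The LT effect occupies the lower sideband of the orbital frequency. The geometric aberration cancels there exactly, and its first harmonic appears only in the upper sideband.

The beam contributes to none of the three amplitudes. To see this, reverse the signs of $\ell$, $\varpi$ and $\Phi$. Then $X$ and $Y'$ are even, while $Y$ and $X'$ are odd.

- The beam term $g$ is even, so it is orthogonal to $\sin\Phi$.
- The beam terms $Y'g_\Phi$ and $X'g_\iota$ are odd, so they are orthogonal to both sidebands, which are even.
- All other pairings vanish on averaging over $\varpi$.

Dividing $A$ by $A_{\rm G}$ and using $\sin\delta=2q/(1+q^2)$ gives our main formula.

> **Result 2.** For $0<\delta<\iota$, any eccentricity and any beam,
> $$I=\frac{L}{x\,\omega_{\rm s}^2}\,\frac{A}{A_{\rm G}}\left[1+\Big(\tfrac12\,\omega_{\rm s}A_{\rm G}\tan\iota\Big)^2\right].\tag{23}$$

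The inclination enters only through the bracket, which equals $1+\tan^2(\delta/2)$. The ratio $A_{\rm ab}/A_{\rm G}$ in Eq. (22) provides a check with no free parameter.

The angular momentum $L=G^{2/3}m_{\rm p}m_{\rm c}M^{-1/3}n_{\rm b}^{-1/3}\eta$ can be obtained from $\dot\omega$ and $s$, in which case no acceleration enters at all. It can also be read from the quadrupole formula [16]:

$$L=\frac{5c^5}{192\pi G}\,\frac{(1-e^2)^4}{f_e}\,\frac{|\dot P_{\rm b}|}{n_{\rm b}^2}.\tag{24}$$

A fractional error in $\dot P_{\rm b}$ then causes the same fractional error in $I$. This is smaller than the error in Eq. (7) by the factor $\mathcal K$.

### 3.4. Precision of the measurement

We consider a circular orbit observed over the window $|v|\le W$, where $v=\Phi-\Phi_*$ is measured from a turning point. The window may be shorter or longer than a cycle. It contains $N$ arrival times, uniform in time and orbital phase, with independent Gaussian errors $\sigma$. We fit a quadratic spin phase, a quadratic orbital phase and a linear drift of $x$. For now, the masses and the turning epoch are known and the companion's spin is negligible.

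Write $r=y_0+y_1\cos\phi+y_2\sin\phi$. Let superscripts $+$ and $-$ denote the even and odd parts in $v$. By Eq. (11), three of these six parts contain no beam term:

$$\begin{aligned}y_0^-&=\Gamma+c_0v,\\ y_1^+&=-A\cos\Phi+\beta_{\rm p}\Gamma_\Phi/\sin\iota+c_1,\\ y_2^-&=-A\sin\Phi+\beta_{\rm p}\cos\iota\,\Gamma_\iota+c_2v .\end{aligned}\tag{25}$$

Here the $c_k$ are free constants, and we set $\Gamma=0$ at the turning point. Our estimator is the least-squares fit of Eq. (25).

Its Fisher matrix is the Gram matrix of the parameter derivatives in the norm $(N/\sigma^2)\langle y_0^2+\frac12y_1^2+\frac12y_2^2\rangle$, where brackets average over the window. Marginalising over the $c_k$ amounts to applying the projector $\Pi$ that removes $1$ and $v$. In terms of spherical Bessel functions, $\langle\cos v\rangle=j_0(W)$ and $\langle v\sin v\rangle=Wj_1(W)$, while $\langle v^2\rangle=W^2/3$. Hence

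$$\rho\equiv\big\langle(\Pi\cos v)^2+(\Pi\sin v)^2\big\rangle=1-j_0^2(W)-3j_1^2(W).\tag{26}$$

The information on $A$ is $N\rho/(2\sigma^2)$. The information on $\delta$ is $N\langle(\Pi\Gamma_\delta)^2\rangle/\sigma^2$, with relative corrections of order $\beta_{\rm p}^2$. The two estimates have a correlation of order $\beta_{\rm p}$. Propagating the errors through Eq. (16) gives the following.

> **Result 3.** In the small-error limit and at leading order in $\beta_{\rm p}$, for any beam,
> $$\frac{\sigma_I^2}{I^2}=\frac{\sigma^2}{N}\left[\frac{2}{\rho A^2}+\frac{\cot^2\delta}{\langle(\Pi\Gamma_\delta)^2\rangle}\right].\tag{27}$$
> The first term is the Cramér–Rao bound for an observer who fits the same polynomials but knows $g$ and $\delta$ exactly.

The last statement holds because the discarded parts of the data do not contain $A$, and their noise is independent of that in the retained parts.

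The second term is normally negligible. For small $\delta$ we have $\Gamma_\delta\simeq-(A_{\rm G}/\delta)\sin\Phi$. Its ratio to the first term is then $(\rho/2\rho_{\rm s})(A/A_{\rm G})^2$, where

$$\rho_{\rm s}=\langle(\Pi\sin v)^2\rangle=\tfrac12[1-j_0(2W)]-3j_1^2(W).$$

This ratio is of order $10^{-4}$ in the examples below. Under these assumptions, perfect polarimetry and a perfect beam map would bring almost no improvement.

We can also compare with a measurement in which only aberration fixes $\delta$. For small $\delta$ and long windows, both sidebands have the error $\sigma\sqrt{2/N}$, and $I\propto A/A_{\rm ab}$. The error on $I$ then exceeds ours by the factor

$$\sqrt{1+(A/A_{\rm ab})^2},\qquad \frac{A}{A_{\rm ab}}\simeq\frac{I\omega_{\rm s}^2\sin^2\iota}{n_{\rm b}L}.\tag{28}$$

For the 20-min orbit considered next, this factor is about 4 at a spin period of 23 ms and about 200 at 3 ms.

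## 4. Future discoveries

Table 1 evaluates these formulae for compact systems of the kind anticipated in [8]. The entries are direct substitutions, not simulations.

**Table 1.** A circular binary with $m_{\rm p}=1.34\,\mathrm M_\odot$, $m_{\rm c}=1.25\,\mathrm M_\odot$, a 22.7-ms spin period, $I=1.3\times10^{45}\,\mathrm{g\,cm^2}$, $\iota=60^\circ$ and $\delta=20^\circ$. The pulsar is visible throughout a ten-year window centred on a turning point, and $\sigma/\sqrt N=20$ ns. The last two rows give the unmodelled acceleration that causes a 1% error in $I$.

| $P_{\rm b}$ (min) | 50 | 20 | 10 |
|---|---|---|---|
| Precession period (yr) | 12.5 | 2.72 | 0.857 |
| $A_{\rm G}$ (μs) | 736 | 736 | 736 |
| $A$ (μs) | 8.6 | 6.3 | 5.0 |
| $A_{\rm ab}$ (μs) | 1.2 | 1.7 | 2.1 |
| $\rho$ | 0.43 | 0.99 | 1.00 |
| $\sigma_I/I$, Eq. (27) | 0.50% | 0.45% | 0.56% |
| $\sigma_I/I$, companion spin fitted | not resolved | 1.1% | 0.60% |
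| Error of $\Phi_*$ from timing (rad) | 0.012 | 0.006 | 0.008 |
| $a_\parallel$ (m s⁻²), periastron method | $7\times10^{-13}$ | $1\times10^{-11}$ | $9\times10^{-11}$ |
| $a_\parallel$ (m s⁻²), Eqs. (23) and (24) | $7\times10^{-9}$ | $8\times10^{-8}$ | $5\times10^{-7}$ |

Galactic accelerations are of order $10^{-10}\,\mathrm{m\,s^{-2}}$, so the new method needs no correction for them. Once the data cover about a cycle, its precision depends only weakly on $P_{\rm b}$. Four further effects enter the error budget.

**Companion spin.** The companion adds a sideband at $\dot\phi-\Omega_{\rm c}$. Put $W_{\rm c}=W\Omega_{\rm c}/\Omega$ and

$$\rho(W,W')=j_0(W-W')-j_0(W)j_0(W')-3j_1(W)j_1(W').$$

This is the inner product of two projected sidebands, computed as in Eq. (26). Fitting the companion's line replaces $\rho$ by $\rho-\rho(W,W_{\rm c})^2/\rho(W_{\rm c},W_{\rm c})$. If the line is ignored, the Cauchy–Schwarz inequality bounds the bias of $A$ by $A_{\rm c}[\rho(W_{\rm c},W_{\rm c})/\rho]^{1/2}$. For the 50-min orbit and a 2.8-s companion of similar MoI, this is at most about 2.5%.

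**Turning epoch.** The turning epoch can be found from the mirror symmetry of the profile evolution. It can also be found from timing alone, because

$$y_1-\frac{\beta_{\rm p}}{\Omega\sin\iota}\,\dot y_0=-A\cos\Phi+\text{linear function of }t$$

for every beam. The odd part of this combination fixes $\Phi_*$ to within $(\sigma/A)\sqrt{2/(N\rho_{\rm s})}$. An error $\varepsilon$ in $\Phi_*$ adds $\varepsilon g_\Phi$ to $y_0^-$. For small $\delta$ this changes $I$ by the fraction $|\varepsilon b|\tan\iota$, where $b=\omega_{\rm s}\,\mathrm dg/\mathrm d\lambda$ is the slope of the beam. For $b=0.3$, it adds 0.3–0.6% in quadrature to the errors from Eq. (27).

**Timing noise.** Slow spin noise affects $A_{\rm G}$, but not the orbital sidebands. Each microsecond of error in $A_{\rm G}$ costs 0.13% in $I$. For a very noisy pulsar, $A_{\rm ab}$ can be used instead, at the cost given by Eq. (28).

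**Light bending.** Away from edge-on orientations, the companion deflects the signal by an angle of order $\beta^2$. Through the beam slope, we estimate that this changes $A$ by a fraction of order $b\beta^2L/(\omega_{\rm s}xS)$. This is $2\times10^{-3}\,b$ for the 20-min orbit. The term can be modelled once $g$ has been read from $y_0^+$.

No known double neutron star precesses as fast as those in Table 1. However, the geometry adopted in [10] places PSR J1757−1854 about $11^\circ$ of precession phase from a turning point. There the beam term has no third time derivative, so precession contributes a beam-independent spin-frequency derivative $\ddot\nu=-\Omega^3\varphi_{\Phi\Phi\Phi}/2\pi$. For $\delta=55.6^\circ$, $\iota=85.3^\circ$, $\Phi=0$ and $\Omega=3.0^\circ\,\mathrm{yr^{-1}}$, this is about $-8\times10^{-27}\,\mathrm{s^{-3}}$. The current timing solution has higher derivatives that change $\ddot\nu$ by roughly ten times as much within three years [19]. We therefore claim no measurement for this pulsar.

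## 5. Summary and prospects

The periodic LT precession of an orbit measures $I\sin\delta$. We have shown that the pulsar's rotational phase supplies the missing angle, and that its symmetry in time separates it from any steady beam. Two mirror arcs of the precession cycle determine the MoI uniquely, whereas one arc without a turning point need not. Equation (23) gives the MoI in closed form, and Eq. (27) gives its precision. This supplies the orbital model called for in [8] and removes the factor $\mathcal K\sim10^4$ that limits the periastron method. It also removes the reliance on pulse-structure priors in [10] whenever the data cover a sufficient mirror pair.

The method requires a steady beam, a misaligned spin and an orbit that is not edge-on. It does not replace the periastron method for the Double Pulsar, where both $\sin\delta$ and $\cot\iota$ are small. Its natural targets are compact binaries of moderate inclination, including distant ones whose accelerations cannot be modelled.

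## References

1. Lattimer, J.M.; Schutz, B.F. *Astrophys. J.* **2005**, 629, 979.
2. Yagi, K.; Yunes, N. *Science* **2013**, 341, 365.
3. Damour, T.; Schäfer, G. *Nuovo Cim. B* **1988**, 101, 127.
4. Kramer, M.; et al. *Phys. Rev. X* **2021**, 11, 041050.
5. Hu, H.; Kramer, M.; Wex, N.; Champion, D.J.; Kehl, M.S. *Mon. Not. R. Astron. Soc.* **2020**, 497, 3118.
6. Thrane, E.; Osłowski, S.; Lasky, P.D. *Mon. Not. R. Astron. Soc.* **2020**, 493, 5408.
7. Montalvo, D.; et al. Scintillation arcs for fast pulsar binaries: the Double Pulsar. arXiv:2611.28236.
8. Hu, H.; Freire, P.C.C. *Universe* **2024**, 10, 160; arXiv:2403.18785.
9. Wex, N.; Kopeikin, S.M. *Astrophys. J.* **1999**, 514, 388.
10. Fonseca, E. Measuring the Neutron-Star Moment of Inertia using Nonlinear Orbital Variations from Lense-Thirring Precession. arXiv:2512.00963.
11. Cordes, J.M.; Wasserman, I.; Blaskiewicz, M. *Astrophys. J.* **1990**, 349, 546.
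12. Konacki, M.; Wolszczan, A.; Stairs, I.H. *Astrophys. J.* **2003**, 589, 495.
13. Stairs, I.H.; Thorsett, S.E.; Arzoumanian, Z. *Phys. Rev. Lett.* **2004**, 93, 141101.
14. Rafikov, R.R.; Lai, D. *Astrophys. J.* **2006**, 641, 438.
15. Barker, B.M.; O'Connell, R.F. *Phys. Rev. D* **1975**, 12, 329.
16. Peters, P.C. *Phys. Rev.* **1964**, 136, B1224.
17. Damour, T.; Deruelle, N. *Ann. Inst. Henri Poincaré A* **1986**, 44, 263.
18. Damour, T.; Taylor, J.H. *Phys. Rev. D* **1992**, 45, 1840.
19. Singha, J.; et al. Detection of relativistic orbital deformation from improved timing of PSR J1757−1854. arXiv:2606.23926.
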